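# Simple locally finite groups in which a finite subgroup has trivial centraliser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartley asked whether every finite subgroup of a non-linear simple locally finite group has infinite centraliser. We show that the answer is no. If $H$ is any non-abelian finite simple group, or $\mathrm{Alt}(4)$, then every locally finite group embeds in a simple locally finite group containing $H$ with trivial centraliser. We also construct $2^{\aleph_0}$ countably infinite simple locally finite groups all of whose automorphisms are inner.

## 1. Introduction

The infinite *linear* simple locally finite groups are the groups of Lie type over infinite locally finite fields, and they have finite subgroups with trivial centraliser. Hartley [14; 15, §3] asked whether this property distinguishes them.

> **Hartley's question.** In a non-linear simple locally finite group $G$, is the centraliser of every finite subgroup $H$ infinite?

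### Previous results

Hartley and Kuzucuoğlu [16] proved that the answer is yes when $H$ is cyclic. There are further positive answers when $G$ is a union of finite simple groups. Ersoy and Kuzucuoğlu [10] treat subgroups of semisimple elements, and Kuzucuoğlu [21] treats $p$-subgroups. On the size of centralisers of single elements, see also Meierfrankenfeld [22] and Nnuga Mongo [23].

The strongest result in the negative direction is due to Benson [5]. He used quivers to construct arbitrarily large modules with only scalar endomorphisms. He deduced that certain finite simple groups act on $SL(\infty,\mathbb F_q)$ by *outer* automorphisms with trivial centraliser. Finite *subgroups* of that group have infinite centralisers, so Hartley's question remained open.

### New results

**Theorem A.** *Let $H$ be a non-abelian finite simple group or $\mathrm{Alt}(4)$, and let $L$ be any locally finite group. There is a non-linear simple locally finite group $G$, of cardinality $\max(|L|,\aleph_0)$, which contains $L$ and $H$ and satisfies $C_G(H)=1$.*

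This answers Hartley's question in the negative. It also gives a negative answer to his question whether an infinite simple locally finite group must be linear if some finite subgroup has linear centraliser (see [21]).

A group is *complete* if its centre is trivial and all its automorphisms are inner.

**Theorem B.** *There are $2^{\aleph_0}$ pairwise non-isomorphic countably infinite simple locally finite groups that are complete. Each is non-linear and has a finite subgroup with trivial centraliser.*

Hickin [18] constructed complete simple locally finite groups of cardinality $\aleph_1$. I know of no earlier countably infinite example.

Theorem A comes from an embedding theorem for algebras. Call a non-zero finite-dimensional algebra $B$ over a finite field $k$ **admissible** if it is hereditary, its centre is $k$, and no non-zero $B$-module is both projective and injective.

**Theorem C.** *Let $B$ be admissible and let $L$ be a locally finite group. There is a simple locally finite $k$-algebra $R\supseteq B$ with $C_R(B)=k$ such that $R^\times/k^\times$ is a non-linear simple locally finite group of cardinality $\max(|L|,\aleph_0)$ containing $L$.*

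### Method and organisation

From Benson we take the idea of using non-split extensions to eliminate endomorphisms. We build these extensions into the radicals of a tower of triangular algebras. Each algebra embeds in both simple quotients of the next, which makes the limit simple. Those quotients may have large centralisers, but the radical prevents them from lifting. Simple limits of non-semisimple objects have been used before, for example in [3, 22].

Sections 2 and 3 give a short elementary counterexample to Hartley's question. Section 4 proves Theorem B, Section 5 proves Theorem C, and Section 6 proves Theorem A. The classification of finite simple groups is used only in Proposition 6.2.

## 2. Triangular algebras

Throughout, $k$ is a finite field of order $q$. Algebras, subalgebras and homomorphisms are unital. Modules are finite-dimensional, and are left modules unless stated otherwise. Unadorned $\otimes$, $\operatorname{Hom}$ and $\operatorname{End}$ are over $k$, and $E_{ij}$ denotes a matrix unit.

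An algebra is *locally finite* if every finite subset lies in a finite subalgebra. A unit lying in a finite subalgebra has finite order, so it is a unit of that subalgebra. Hence the unit group of a locally finite algebra is locally finite. We call an algebra *split* if it is a finite product of full matrix algebras over $k$.

Given algebras $P,Q$ and a $P$-$Q$-bimodule $M$, write $(P,M,Q)$ for the algebra of triples with product
$$(x,y,z)(x',y',z')=(xx',\;xy'+yz',\;zz').$$
For non-zero finite-dimensional spaces $T,S$ and $r\ge1$, put
$$K(T,S,r)=(\operatorname{End}T,\ \operatorname{Hom}(S,T)^r,\ \operatorname{End}S).$$
This algebra is the direct sum of its *diagonal* $D=\operatorname{End}T\times\operatorname{End}S$ and its radical $J=\operatorname{Hom}(S,T)^r$. It is Morita equivalent to the path algebra of the quiver with two vertices and $r$ parallel arrows. In particular, it is hereditary, its centre is $k$, and its simple modules are $T$ and $S$.

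**Lemma 2.1.** *Let $F=(P,M,Q)$ be finite, with $P,Q$ split and all simple factors of $P\times Q$ of degree at least $3$. Suppose that $g\in F^\times$ is non-scalar in every simple factor. Then the normal closure $N$ of $g$ in $F^\times$ contains every element that has determinant $1$ in every simple factor.*

*Proof.* Let $\bar N$ be the image of $N$ in $(P\times Q)^\times=\prod_i GL_{d_i}(k)$. Its projection to $GL_{d_i}(k)$ is normal and non-central, so contains $SL_{d_i}(k)$. Hence $\bar N\supseteq[\bar N,SL_{d_i}(k)]=SL_{d_i}(k)$ for each $i$. It remains to show that $N\supseteq1+M$.

Let $E$ be an off-diagonal matrix unit in a factor of $P$. Then $N$ contains an element $n=(1+E,*,1)$. For $y\in M$ we have
$$n(1+y)n^{-1}(1+y)^{-1}=1+Ey\in N.$$
The elements $E$ generate $P$ as a right ideal, so the elements $Ey$ generate $M$ additively. ∎

Our groups will contain every finite group. Such a group is non-linear, because $GL_n$ over a field of characteristic different from a prime $\ell$ has no elementary abelian subgroup of order $\ell^{n+1}$.

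## 3. An explicit counterexample

In this section and the next, $k=\mathbb F_2$, and $K(t,s)$ means $K(k^t,k^s,4)$.

For $d\ge7$, define four linearly independent matrices in $M_d(k)$:
$$c_1^{(d)}=I,\qquad c_2^{(d)}=\text{the matrix of a $d$-cycle},\qquad c_3^{(d)}=E_{11},\qquad c_4^{(d)}=E_{22}+E_{33}.$$
For $d\in\{7,8\}$, define elements of $K(d,9)$ by
$$c_i=(c_i^{(d)},0,c_i^{(9)})\quad(i=1,2,3),\qquad c_4=(c_4^{(d)},w,c_4^{(9)}),$$
where $w=(E_{11},E_{22},E_{33},E_{44})\in M_{d\times9}(k)^4$. Note that $c_1=1$.

These elements generate $K(d,9)$. Indeed, $c_2$ and $c_3$ generate a subdirect product of the non-isomorphic simple algebras $M_d(k)$ and $M_9(k)$, so they generate the whole diagonal. From $c_4$ we then obtain $w$. Finally, $E_{ji}wE_{il}$ has $E_{jl}$ in position $i$ and zero in the other three positions.

Now let $t,s\ge2$ and $N=t+s$. Define a homomorphism
$$K(t,s)\longrightarrow M_N(k)\otimes K(d,9)\cong K(Nd,9N)$$
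by
$$(x,(y_1,\dots,y_4),z)\longmapsto \begin{pmatrix}x&0\\0&z\end{pmatrix}\otimes1+\sum_{i=1}^4\begin{pmatrix}0&y_i\\0&0\end{pmatrix}\otimes c_i. \tag{1}$$
The $c_i$ are linearly independent in both simple quotients of $K(d,9)$. So (1) is injective, and remains injective after projection to either simple quotient of $K(Nd,9N)$.

Fix any sequence $(d_n)_{n\ge0}$ in $\{7,8\}$. Start with $\Lambda_0=K(2,2)$, and obtain $\Lambda_{n+1}\supset\Lambda_n$ from (1) with $d=d_n$. Put
$$\Lambda=\bigcup_n\Lambda_n,\qquad G=\Lambda^\times,\qquad H=\Lambda_0^\times.$$

In $\Lambda_{n+1}=M_N(k)\otimes K(d_n,9)$, where $\Lambda_n=K(t,s)$, consider
$$e_n=E_{11}\otimes1,\quad f_n=E_{t+1,t+1}\otimes1,\quad a_n=E_{1,t+1}\otimes1,\quad b_n=E_{t+1,1}\otimes1.$$
The first three lie in $\Lambda_n$, and $a_nb_n=e_n$, $b_na_n=f_n$.

**Lemma 3.1.** *The algebra $\Lambda_{n+1}$ is generated by $\Lambda_n$ and $b_n$. An automorphism of $\Lambda$ fixing some $\Lambda_n$ pointwise is the identity.*

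*Proof.* Since $c_1=1$, the algebra $\Lambda_n$ contains all block upper triangular matrices in $M_N(k)\otimes1$. Together with $b_n$, these generate $M_N(k)\otimes1$. Also $\Lambda_n$ contains each $E_{1,t+1}\otimes c_i$. So we obtain each $1\otimes c_i$, and hence all of $\Lambda_{n+1}$.

The element $b_n$ is the only $b\in f_n\Lambda e_n$ with $a_nb=e_n$, since any such $b$ satisfies $b=b_na_nb=b_n$. An automorphism fixing $\Lambda_n$ pointwise therefore fixes $b_n$, and hence fixes $\Lambda_{n+1}$ pointwise. Now use induction. ∎

**Theorem 3.2.** *$G$ is a countable non-linear simple locally finite group, and $C_G(H)=1$.*

*Proof.* The group $G$ is countable and locally finite. It contains $GL_t(2)$ for arbitrarily large $t$, so it is non-linear.

Let $1\ne g\in\Lambda_n^\times$ and $m>n$. The image of $g$ in each simple quotient of $\Lambda_m$ is non-trivial, hence non-scalar because $k=\mathbb F_2$. By Lemma 2.1, the normal closure of $g$ contains $\Lambda_m^\times$. So $G$ is simple.

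The elements $h-1$ with $h\in H$ include the radical of $\Lambda_0$ and the off-diagonal matrix units of its two diagonal blocks. So $H$ generates $\Lambda_0$ as an algebra. By Lemma 3.1, conjugation by an element of $C_G(H)$ is the identity on $\Lambda$. Thus $C_G(H)=Z(G)=1$. ∎

## 4. Proof of Theorem B

We first show that the ring $\Lambda$ determines the tail of its tower.

For a finite algebra $C$, the group $K_0(C)$ is free abelian. By the Krull–Schmidt theorem, idempotents $e,f\in C$ have the same class in $K_0(C)$ exactly when there are $u\in fCe$ and $v\in eCf$ with $vu=e$ and $uv=f$. The classes $[e_n],[f_n]$ form a basis of $K_0(\Lambda_n)$.

**Lemma 4.1.** *Let $C$ be a finite subalgebra of $\Lambda$ containing $\Lambda_n$. Then $K_0(\Lambda_n)\to K_0(C)$ is non-injective if and only if $\Lambda_{n+1}\subseteq C$.*

*Proof.* Write $e,f,a,b$ for $e_n,f_n,a_n,b_n$. If $\Lambda_{n+1}\subseteq C$, then $[e]=[f]$ in $K_0(C)$.

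Conversely, suppose $\alpha[e]+\beta[f]=0$ in $K_0(C)$ with $(\alpha,\beta)\neq(0,0)$. Choose $m>n$ with $C\subseteq\Lambda_m$. In $K_0(\Lambda_m)$ we have $[e]=[f]\ne0$, so $\beta=-\alpha$. Hence $[e]=[f]$ in $K_0(C)$.

Choose $u,v\in C$ as above. The element $au$ of the finite ring $eCe$ has inverse $vb$ in $e\Lambda e$. Thus $vb\in C$, and so $b=u(vb)\in C$. Now apply Lemma 3.1. ∎

**Lemma 4.2.** *Let $\Lambda'=\bigcup\Lambda_n'$ come from a second sequence $(d_n')$, and let $\theta:\Lambda'\to\Lambda$ be an isomorphism or anti-isomorphism. There are $i,j$ such that $\theta(\Lambda'_{i+n})=\Lambda_{j+n}$ for all $n\ge0$.*

*Proof.* Put $\Gamma_n=\theta(\Lambda_n')$. Since $K_0$ of a ring is naturally isomorphic to $K_0$ of its opposite, Lemma 4.1 also holds for the tower $(\Gamma_n)$.

Choose inclusions $\Gamma_i\subseteq\Lambda_j\subseteq\Gamma_l$ with $l-i$ minimal. For this $i$ and $l$, take $j$ maximal. If $l>i$, then the composite
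$$K_0(\Gamma_i)\to K_0(\Lambda_j)\to K_0(\Gamma_l)$$
is non-injective, so one of the two maps is non-injective. Lemma 4.1 gives $\Gamma_{i+1}\subseteq\Lambda_j$ or $\Lambda_{j+1}\subseteq\Gamma_l$, contrary to our choices.

Thus $\Gamma_i=\Lambda_j$. By Lemma 4.1, each term of either tower determines the next by the same rule. ∎

**Proposition 4.3.** *$\Lambda$ has no anti-automorphisms, and every automorphism of $\Lambda$ is inner.*

*Proof.* Let $\theta$ be an automorphism or anti-automorphism. The orders $|\Lambda_n|$ increase strictly, so Lemma 4.2 shows that $\theta$ preserves $\Lambda_n$ for all large $n$. Fix such an $n\ge1$, and write $\Lambda_n=K(t,s)=D\oplus J$.

Since $t\ne s$, the map $\theta$ preserves each factor of $\Lambda_n/J$. The factor $M_t(k)$ annihilates $J$ from the right but not from the left. So $\theta$ cannot be an anti-automorphism.

By the Wedderburn–Malcev and Skolem–Noether theorems, we may compose $\theta$ with conjugation by a unit of $\Lambda_n$ so that it fixes $D$ pointwise. It then acts on $J=M_{t\times s}(k)\otimes k^4$ as a $D$-bimodule automorphism, that is, as $1\otimes\gamma$ for some $\gamma\in GL_4(k)$.

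The map $\theta$ also induces an automorphism of the simple quotient $M_{9N}(k)$ of $\Lambda_{n+1}$, and this automorphism preserves rank. By (1), the image there of $E_{11}\otimes\lambda\in J$ has rank
$$\rho(\lambda)=\operatorname{rank}\sum_i\lambda_ic_i^{(9)}.$$
So $\gamma$ preserves $\rho$. The values of $\rho$ are as follows.

| | $\lambda_3\lambda_4=00$ | $10$ | $01$ | $11$ |
|---|---|---|---|---|
| $\lambda_1\lambda_2=00$ | 0 | 1 | 2 | 3 |
| $10$ | 9 | 8 | 7 | 6 |
| $01$ | 9 | 9 | 9 | 9 |
| $11$ | 8 | 9 | 9 | 9 |

For the last two rows, note that $\det(c_2^{(9)}+\Delta)=1+\det\Delta$ for diagonal $\Delta$, and that $c_2^{(9)}$ has a one-dimensional fixed space.

Let $v_1,\dots,v_4$ be the standard basis of $k^4$. The values $1$, $2$ and $7$ show that $\gamma$ fixes $v_3$, $v_4$ and $v_1+v_4$, and hence $v_1$. It therefore fixes $v_1+v_3$, and so also the only other vector of value $8$, namely $v_1+v_2$. Thus $\gamma=1$, and $\theta$ is the identity by Lemma 3.1. ∎

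To pass from rings to groups we use the following result.

**Golubchik's theorem** [13]. *Let $C,C'$ be associative rings with $1$, let $m,n\ge4$, and let $\varphi:GL_m(C')\to GL_n(C)$ be an isomorphism. There are central idempotents $e'\in M_m(C')$ and $e\in M_n(C)$, a ring isomorphism $\theta_1:e'M_m(C')\to eM_n(C)$, and a ring anti-isomorphism $\theta_2:(1-e')M_m(C')\to(1-e)M_n(C)$, such that*
$$\varphi(g)=\theta_1(e'g)+\theta_2((1-e')g^{-1})$$
*for all $g$ in the elementary subgroup $E_m(C')$.*

*Proof of Theorem B.* The algebra $\Lambda_1$ contains $M_4(k)$, so $\Lambda\cong M_4(C)$ for a locally finite algebra $C$. Over a finite ring, $E_4$ is normal in $GL_4$ [4]. The same therefore holds over $C$. Since $G$ is simple, $G=E_4(C)$. The centre of $\Lambda$ is $k$, so its only central idempotents are $0$ and $1$.

Consequently every isomorphism $\Lambda'^\times\to\Lambda^\times$ is either the restriction of a ring isomorphism or has the form $g\mapsto\theta(g^{-1})$ for a ring anti-isomorphism $\theta$. By Proposition 4.3, $G$ is complete.

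The two simple $\Lambda_{n+1}$-modules have dimensions in the ratio $d_n:9$. By Lemma 4.2, two sequences giving isomorphic groups must agree after deleting finitely many initial terms from each. So each isomorphism type arises from only countably many of the $2^{\aleph_0}$ sequences. The remaining assertions are Theorem 3.2. ∎

## 5. Proof of Theorem C

Let $k$ again be any finite field. Fix an admissible algebra $B$, and put $m=3(q-1)$.

For modules $X,Y$ over an algebra $A$, we identify $\operatorname{Ext}^1_A(X,Y)$ with the space of derivations $A\to\operatorname{Hom}(X,Y)$ modulo inner derivations. Endomorphisms of $X$ and $Y$ act on it by composition. Over a hereditary algebra, $\operatorname{Ext}^1$ is right exact in each variable. See [2] for this background.

### 5.1. The basic obstruction

**Lemma 5.1.** *Let $T$ be a projective generator and $S$ an injective cogenerator for $B$. Put $\mathcal E=\operatorname{Ext}^1_B(S,T)$, and let $x\in\operatorname{End}_B(T)$ and $z\in\operatorname{End}_B(S)$.*

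1. *$\operatorname{Hom}_B(S,T)=0$.*
2. *If $x\mathcal E=0$ then $x=0$. If $\mathcal Ez=0$ then $z=0$.*
3. *If $x\xi=\xi z$ for all $\xi\in\mathcal E$, then $x$ and $z$ are the same scalar.*

*Proof.* Since $B$ is hereditary, the image of a map from an injective module to a projective module is both injective and projective. So every such map is zero. This proves (1).

Take an injective resolution $0\to T\to I\to I'\to0$. The module $I'$ is a summand of a power of $S$. If $x\mathcal E=0$, the pushout of this sequence along $x$ therefore splits. So $x$ extends to a map $I\to T$, which must be zero. Dually, if $\mathcal Ez=0$, then $z$ lifts to a map from $S$ to its projective cover, so $z=0$. This proves (2).

In (3), for every $x'\in\operatorname{End}_B(T)$ we have $xx'\xi=x'\xi z=x'x\xi$. By (2), $x$ is central in $\operatorname{End}_B(T)$. By Morita theory this centre is $Z(B)=k$. So $x$ is a scalar, and (2) shows that $z$ is the same scalar. ∎

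### 5.2. A tower of finite algebras

Call a finite algebra $A\supseteq B$ *good* if:

* **(G1)** $A$ is a projective generator both as a left and as a right $B$-module;
* **(G2)** restriction $\operatorname{Ext}^1_A(X,Y)\to\operatorname{Ext}^1_B(X,Y)$ is surjective for all $A$-modules $X,Y$.

The algebra $B$ itself is good. Given a good algebra $A$, consider the faithful $A$-modules
$$T=A^m,\qquad S=(A^*)^m,$$
where $A^*$ is the $k$-dual of the right regular module. By (G1), their restrictions to $B$ satisfy the hypotheses of Lemma 5.1.

Choose derivations $\delta_1,\dots,\delta_r:A\to\operatorname{Hom}(S,T)$, with $r\ge1$, whose classes span $\operatorname{Ext}^1_A(S,T)$. By (G2), their restrictions span $\operatorname{Ext}^1_B(S,T)$. Embed $A$ in $A'=K(T,S,r)$ by
$$a\longmapsto\bigl(a_T,\ (\delta_1(a),\dots,\delta_r(a)),\ a_S\bigr), \tag{2}$$
where $a_X$ denotes the action of $a$ on $X$.

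**Lemma 5.2.** *$A'$ is good.*

*Proof.* We first check (G2) for the simple $A'$-modules $T$ and $S$. Over $B$, the module $T$ is projective and $S$ is injective. So only the pair $(X,Y)=(S,T)$ needs attention. For each $i$, let $(x,y,z)\in A'$ act on $T\oplus S$ by
$$\begin{pmatrix}x&y_i\\0&z\end{pmatrix}.$$
This extension restricts to the class of $\delta_i$. Hence restriction is surjective for this pair.

Both $A'$ and $B$ are hereditary. A short exact sequence in either variable therefore gives a map between two right exact sequences of $\operatorname{Ext}^1$ groups. If restriction is surjective at the outer terms, it is surjective at the middle term. Induction on composition length proves (G2).

By (G2), $\operatorname{Ext}^1_B(A',T)=0$. Every $B$-module is a quotient of a power of $T$, so $\operatorname{Ext}^1_B(A',-)=0$. Thus $A'$ is projective as a left $B$-module.

Similarly, $\operatorname{Ext}^1_B(S,(A')^*)=0$. Every $B$-module embeds in a power of $S$, so $(A')^*$ is injective over $B$. Thus $A'$ is projective as a right $B$-module.

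Finally, $T$ is a summand of the left regular $A'$-module, and $S^*$ is a summand of the right regular $A'$-module. Both are generators over $B$. This proves (G1). ∎

Iterating gives a tower of good algebras
$$B=A_0\subset A_1\subset A_2\subset\cdots,\qquad A_n=K(T_n,S_n,r_n)=D_n\oplus J_n\quad(n\ge1).$$
For $n\ge1$ the diagonal $D_n$ is semisimple, so each derivation used to construct $A_{n+1}$ is inner on $D_n$. Subtracting inner derivations, we choose them all to vanish on $D_n$. Then $D_n\subseteq D_{n+1}$.

### 5.3. Coefficients

We next construct an algebra containing $L$. The construction is a linear version of P. Hall's use of regular representations [12].

**Lemma 5.3.** *There is a simple $k$-algebra $U$ with centre $k$ and $|U|\le\max(|L|,\aleph_0)$ such that every finite subset of $U$ lies in a split subalgebra, and $L$ embeds in $U^\times/k^\times$.*

*Proof.* For each finite subgroup $F\le L$, let $\chi_F:L\to k$ be the characteristic function of a transversal for the cosets $Fx$. Let $C$ be the algebra of functions generated by all left translates of all the $\chi_F$. Form the skew group algebra $W=C\rtimes L$.

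Every finite subset of $W$ lies in a subalgebra $C_0\rtimes F$, where $F$ is finite and $C_0$ is generated by a finite $F$-invariant set of idempotents containing $\chi_F$. The $F$-translates of $\chi_F$ are orthogonal and sum to $1$. So $F$ acts freely on the primitive idempotents of $C_0$. Hence $C_0\rtimes F$ is a product of copies of $M_{|F|}(k)$, and $F$ maps to each copy by its regular representation.

Let $U$ be the quotient of $W$ by a maximal ideal. The image of $C_0\rtimes F$ is a non-empty product of some of these copies. It is therefore split, and no non-identity element of $F$ becomes scalar. The centre of $U$ is a field. Each of its elements is central in a split subalgebra, so satisfies $x^q=x$. Hence the centre is $k$. ∎

Put $U_1=U$ and $U_{n+1}=U_n\otimes U_n$. Each $U_n$ is central simple, and each of its finite subsets lies in a split subalgebra.

For $A=K(T,S,r)=D\oplus J$ and any algebra $V$, define
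$$A[V]=(D\otimes V)\oplus(J\otimes V\otimes V).$$
The first summand has its usual product, the second has square zero, and
$$(d\otimes u)(y\otimes v\otimes w)=dy\otimes uv\otimes w,\qquad (y\otimes v\otimes w)(d\otimes u)=yd\otimes v\otimes wu.$$
This is a triangular algebra with diagonal blocks $\operatorname{End}T\otimes V$ and $\operatorname{End}S\otimes V$. It contains $A$, by taking all coefficients equal to $1$, and it contains $V$ as $1\otimes V$.

For $n\ge1$, put $R_n=A_n[U_n]$. This algebra is locally finite.

**Lemma 5.4.** *$C_{R_n}(B)=k$.*

*Proof.* Write $A_n=K(T,S,r)$, with derivations $\delta_i$ as in (2), and put $\mathcal E=\operatorname{Ext}^1_B(S,T)$. Choose a basis $(u_j)$ of $U_n$ with $u_0=1$. Suppose that
$$\Bigl(\sum_jx_j\otimes u_j,\ \ \sum_{j,l}y^{jl}\otimes u_j\otimes u_l,\ \ \sum_lz_l\otimes u_l\Bigr)$$
commutes with $B$. The diagonal entries show that all $x_j$ and $z_l$ are $B$-endomorphisms. For $b\in B$ and $1\le i\le r$, the off-diagonal entry gives
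$$\sum_jx_j\delta_i(b)\otimes u_j\otimes1-\sum_l\delta_i(b)z_l\otimes1\otimes u_l=\sum_{j,l}(b_Ty_i^{jl}-y_i^{jl}b_S)\otimes u_j\otimes u_l. \tag{3}$$
The coefficients on the right are inner derivations, and the classes of the $\delta_i$ span $\mathcal E$. Therefore
$$\sum_jx_j\xi\otimes u_j\otimes1=\sum_l\xi z_l\otimes1\otimes u_l\qquad\text{for all }\xi\in\mathcal E.$$
Comparing coefficients gives $x_j\mathcal E=0=\mathcal Ez_j$ for $j\ne0$, and $x_0\xi=\xi z_0$ for all $\xi$. By Lemma 5.1, $x_j$ and $z_j$ vanish for $j\neq0$, and $x_0,z_0$ are the same scalar.

The left side of (3) is now zero. Hence every $y_i^{jl}$ lies in $\operatorname{Hom}_B(S,T)=0$. ∎

**Lemma 5.5.** *The inclusion $A_n\subset A_{n+1}$ extends to a homomorphism $\varphi:R_n\to R_{n+1}$ with the following property. For $X=T_{n+1}$ and for $X=S_{n+1}$, the composite*
$$R_n\to R_{n+1}\to\operatorname{End}X\otimes U_{n+1}$$
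*is injective, and its image consists of block diagonal matrices with $m$ equal blocks.*

*Proof.* Let $\varepsilon=(1,0,0)\in D_n\subseteq D_{n+1}$. Define a homomorphism $\beta:U_n\to D_{n+1}\otimes U_{n+1}$ by
$$\beta(u)=\varepsilon\otimes(u\otimes1)+(1-\varepsilon)\otimes(1\otimes u).$$
Its image commutes with $D_n$. Regard $A_n$ as a subalgebra of $R_{n+1}$. For $d\in D_n$ and $y\in J_n$, set
$$\varphi(d\otimes u)=d\,\beta(u),\qquad\varphi(y\otimes v\otimes w)=\beta(v)\,y\,\beta(w).$$
This respects products involving $D_n\otimes U_n$, because $\beta(U_n)$ commutes with $D_n$. It respects the remaining products, because for $y,y'\in J_n$ we have
$$y\beta(u)y'=y(1-\varepsilon)\beta(u)\varepsilon y'=0.$$

For $x\in\varepsilon D_n$, $y\in J_n$ and $z\in(1-\varepsilon)D_n$, the composite in the statement is
$$x\otimes u\mapsto x_X\otimes u\otimes1,\qquad y\otimes v\otimes w\mapsto y_X\otimes v\otimes w,\qquad z\otimes u\mapsto z_X\otimes1\otimes u.$$
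It is injective because $X$ is a faithful $A_n$-module. It has the stated block form because $X$ is a direct sum of $m$ copies of one $A_n$-module. ∎

### 5.4. The limit

Let $R=\bigcup_nR_n$ under these embeddings, and put $G=R^\times/k^\times$. Both $R$ and $G$ are locally finite, and $C_R(B)=k$ by Lemma 5.4.

The group $G$ contains $L$. It contains $GL(T_n)$, through the elements $(x,0,1)\in A_n$, and $\dim T_n\to\infty$. So $G$ is non-linear, and its cardinality is $\max(|L|,\aleph_0)$.

*The algebra $R$ is simple.* Modulo a square-zero ideal, $R_{n+1}$ is a product of two simple algebras. A non-zero element of $R_n$ has non-zero image in both, by Lemma 5.5. So it generates $R_{n+1}$ as an ideal.

*The group $G$ is simple.* Let $g,h\in R^\times$ with $g\notin k$. Choose $b\in B$ with $gb\ne bg$. Since $R$ is simple, we can write
$$1=\sum_is_i(gb-bg)t_i \tag{4}$$
with $s_i,t_i\in R$. Choose $n$ such that $g$, $h$ and all $s_i,t_i$ lie in $R_n$. Then choose a split subalgebra $V\subseteq U_{n+1}$ such that they all lie in the finite algebra $F=A_{n+1}[V]$.

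The diagonal blocks of $F$ are split, with simple factors of degree at least $m\ge3$. By (4), $g$ is non-scalar in every simple factor. By Lemma 5.5, the determinant of $h$ in every simple factor is an $m$-th power in $k^\times$, and so equals $1$. By Lemma 2.1, $h$ lies in the normal closure of $g$. This proves Theorem C. ∎

## 6. Proof of Theorem A

**Lemma 6.1.** *Let $H$ be a finite group with no non-trivial homomorphism to $k^\times$. Suppose that $kH$ has an admissible quotient $B$ such that $H\to B^\times/k^\times$ is injective. Then the conclusion of Theorem A holds for $H$.*

*Proof.* Take $G=R^\times/k^\times$ from Theorem C. If $gk^\times$ centralises $H$, then $h\mapsto ghg^{-1}h^{-1}$ is a homomorphism $H\to k^\times$, and so is trivial. Since the image of $H$ spans $B$, we get $g\in C_R(B)=k$. ∎

### The group $\mathrm{Alt}(4)$

Take $k=\mathbb F_2$ and
$$B=\begin{pmatrix}\mathbb F_4&\mathbb F_4\\0&\mathbb F_2\end{pmatrix}.$$
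This algebra is hereditary with centre $\mathbb F_2$. Its indecomposable projective modules have dimensions $2$ and $3$, and its indecomposable injective modules have dimensions $4$ and $1$. So $B$ is admissible. Its unit group $\mathbb F_4\rtimes\mathbb F_4^\times\cong\mathrm{Alt}(4)$ spans it, and Lemma 6.1 applies.

### Simple groups

Let $H$ be non-abelian simple, and let $k$ be a finite splitting field for $H$ of characteristic $p$. Say that $H$ has a *fork at $p$* if some simple $kH$-module $S$ satisfies
$$\sum_{T\text{ simple},\ T\not\cong S}\dim\operatorname{Ext}^1_{kH}(S,T)\ge2.$$

Suppose there is a fork. Factor out the square of the radical of $kH$, and then all vertices and arrows of its quiver except two such arrows and their endpoints. This gives a quotient $B$ of $kH$ that is Morita equivalent to the path algebra of
$$\bullet\leftarrow\bullet\rightarrow\bullet\qquad\text{or}\qquad\bullet\rightrightarrows\bullet.$$
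Both path algebras are hereditary with centre $k$. Their simple projectives are not injective, and the remaining indecomposable projective has non-simple socle. So $B$ is admissible. As $B\ne k$ and $H$ is simple, $H\to B^\times/k^\times$ is injective.

By Lemma 6.1, the following proposition completes the proof of Theorem A.

**Proposition 6.2.** *Every non-abelian finite simple group has a fork at some prime.*

*Proof.* We use the classification of finite simple groups.

**Groups of Lie type, other than the Tits group.** Let $p$ be the defining characteristic. We use two standard facts from [20].

* Every simple module is the restriction of a simple module $L(\lambda)$ for the simply connected algebraic group, and $L(\lambda)^*\cong L(-w_0\lambda)$.
* Every simple module for the simple group $H$, other than the Steinberg module, lies in the principal block (Dagger–Humphreys; [20, §8.5]).

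The map $-w_0$ is either trivial or induced by a graph automorphism that restricts to $H$. So a single automorphism of $H$ takes every simple module to its dual. For simple $S,T$ it follows that
$$\operatorname{Ext}^1(S,T)\cong\operatorname{Ext}^1(T^*,S^*)\cong\operatorname{Ext}^1(T,S).$$
The quiver of the principal block is thus symmetric and connected. If it has at least three vertices, some vertex has two distinct neighbours, which gives a fork.

It therefore suffices that $H$ has at least four $p$-regular classes. This is clear if $|H|$ has at least four prime divisors. Otherwise $H$ is one of eight groups (see [17]), which we realise as
$$SL_2(4),\ PSL_2(9),\ SL_3(2),\ SL_2(8),\ PSL_2(17),\ SL_3(3),\ SU_3(3),\ SU_4(2).$$
In the displayed characteristics these have $4,5,4,8,9,9,9,8$ $p$-regular classes respectively. This case includes $\mathrm{Alt}(5)$ and $\mathrm{Alt}(6)$.

For the remaining groups we use blocks with cyclic defect group [1, Ch. V; 11, Ch. VII]. If a Brauer tree contains a path of three edges, then there is a fork. Indeed, the middle edge $S$ has a successor at each endpoint. These two successors are distinct from $S$ and from each other, and $\operatorname{Ext}^1(S,T)\neq0$ for each successor $T$.

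**Alternating groups of degree $n\ge7$.** By Bertrand's postulate there is a prime $p\ge5$ with $n/2<p\le n-2$. The principal $p$-block of $\mathrm{Sym}(n)$ has weight one, so its Brauer tree is a line with $p-1$ edges. Its $p$-core $(n-p)$ is not self-conjugate. Hence the principal block of $\mathrm{Alt}(n)$ has the same tree, and there is a fork.

**Sporadic groups and the Tits group.** Suppose that a Sylow $p$-subgroup of $H$ has order $p$ and is self-centralising. The principal block then consists of the irreducible characters of degree prime to $p$. Its tree has $e\ge2$ edges, by Burnside's transfer theorem.

Let $\chi$ be an irreducible character with $\chi(1)\equiv-1\pmod p$. Exceptional characters, when present, have degree congruent to $\pm e$, with $2\le e\le(p-1)/2$. So $\chi$ is not exceptional. Label the exceptional vertex by the sum of the exceptional characters. Then the degrees at adjacent vertices sum to $0$ modulo $p$. Hence $\chi$ lies at odd distance from the trivial character, which is a leaf.

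If the tree has no path of three edges, it is a star with centre $\chi$. Every other irreducible character in the block then has degree smaller than $\chi(1)$. So it suffices to find such a $p$ and $\chi$, together with an irreducible character $\psi\ne\chi$ with $p\nmid\psi(1)$ and $\psi(1)\ge\chi(1)$. The Atlas [9] gives the following choices. The trees of the sporadic groups are studied in detail in [19].

| $H$ | $p$ | $\chi(1),\ \psi(1)$ | $H$ | $p$ | $\chi(1),\ \psi(1)$ |
|---|---|---|---|---|---|
| $M_{11}$ | 11 | 10, 10 | $Co_1$ | 23 | 27300, 673750 |
| $M_{12}$ | 11 | 54, 120 | $He$ | 17 | 1920, 6272 |
| $M_{22}$ | 11 | 21, 45 | $Ru$ | 29 | 3276, 20475 |
| $M_{23}$ | 23 | 22, 45 | $O'N$ | 31 | 26752, 52668 |
| $M_{24}$ | 23 | 45, 252 | $Ly$ | 37 | 45694, 120064 |
| $J_1$ | 11 | 76, 120 | $Th$ | 31 | 27000, 30875 |
| $J_2$ | 7 | 90, 160 | $HN$ | 19 | 8910, 656250 |
| $J_3$ | 19 | 816, 1215 | $Fi_{22}$ | 13 | 3080, 138600 |
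| $J_4$ | 29 | 1333, 1333 | $Fi_{23}$ | 17 | 30888, 789360 |
| $HS$ | 11 | 175, 896 | $Fi_{24}'$ | 29 | 57477, 1603525 |
| $McL$ | 11 | 252, 896 | $\mathbb B$ | 47 | 96255, 90807234375 |
| $Suz$ | 11 | 780, 15795 | $\mathbb M$ | 41 | 842609326, 36173193327999 |
| $Co_3$ | 23 | 275, 896 | ${}^2F_4(2)'$ | 13 | 675, 1728 |
| $Co_2$ | 23 | 275, 10395 | | | |

This proves the proposition, and with it Theorem A. ∎

**Concluding remarks.** The map (1) adapts the classical device of representing an algebra by a quiver in which one arrow is invertible; compare [7, 8]. The passage from group isomorphisms to ring isomorphisms in Section 4 parallels Bezushchak's treatment of locally matrix algebras [6].

We have not determined all the finite groups $H$ for which Theorem A holds; by [16], cyclic groups are excluded. Our results also do not address Hartley's question under the extra hypothesis that $G$ is a union of finite simple groups.
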